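\documentclass[reqno]{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ok}{{\mathbf k}}
\newcommand{\h}{{\mathbf h}}
\newcommand{\Km}{\mathscr{K}}
\newcommand{\Jm}{\mathscr{J}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\post}{{\bullet}}
\newcommand{\cp}{{\cup}}
\newcommand{\mul}[1]{[\![#1]\!]}

\begin{document}

\title[A half-braid operator for the tetrahedron equation]
{A half-braid operator for the tetrahedron equation and the
three dimensional origin of matrix product $K$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

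\maketitle

\begin{center}{\bf Abstract}\end{center}

We construct, in two versions, an explicit operator $G$ on two Fock spaces
which is a boundary partner of the $q$-boson solution $R$ of the tetrahedron
equation. A product $RGGR$ yields an operator $\Km$ on four Fock spaces, and
the triple $(R,G,\Km)$ satisfies every consistency condition of wiring
diagrams in a half plane. These include a twisted 3D reflection equation
and a quantized reflection equation. The entries of the first version of $G$
are identified with the matrix product operators of Kuniba, Okado and
Yoneyama. We prove that those operators obey a quantized reflection equation
governed by the 3D $K$ of Kuniba and Okado, which settles the problem of
their three dimensional origin. We also obtain further matrix product
solutions to the reflection equation and prove a conjectured limit at $q=0$.

\section{Introduction}

The tetrahedron equation \cite{Z} has a basic solution $R$ on three
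$q$-boson Fock spaces \cite{KV,BS}. Products of $n$ copies of it generate the
quantum $R$ matrices of several infinite families of algebras
\cite{BS,KO2,KOS,K}. The boundary counterpart is the 3D reflection equation
\cite{IK}. Its first solution, the 3D $K$ of Kuniba and Okado \cite{KO1},
acts on four Fock spaces and is denoted here by $\Jm$. Later solutions came
from superalgebras \cite{Y1} and from quantum cluster algebras
\cite{IKT,InK}. For set-theoretical maps, Yoneyama \cite{Y2} showed that
boundary solutions can be assembled from bulk ones.

Kuniba and Pasquier \cite{KP} connected $\Jm$ with two dimensions through a
\emph{quantized reflection equation}, that is, a reflection equation valid up
to conjugation by $\Jm$. Its local space is $\C^2$, so it produces $K$
matrices for antisymmetric tensor and spin representations \cite{KP,KOY2}.
For the symmetric tensor representations of $U_q(A^{(1)}_{n-1})$, Kuniba,
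Okado and Yoneyama \cite{KOY} found a $K$ matrix of the form
\begin{equation}\label{koy}
K^{\rm KOY}(z)^\gamma_\alpha=\varrho(z)\,
\Tr\bigl(z^{-\h}\hat G^{\gamma_1}_{\alpha_1}\cdots
\hat G^{\gamma_n}_{\alpha_n}\bigr),
\end{equation}
where each $\hat G^j_i$ is a $q$-hypergeometric polynomial in a $q$-boson.
They asked for the three dimensional structure behind (\ref{koy}), and
specifically for a quantized reflection equation satisfied by these
operators. We answer this question. The answer is a boundary operator more
elementary than the 3D $K$, and our results are as follows.

First, for each $s\in\{1,2\}$ we give an explicit operator $G$ on
\emph{two} Fock spaces (Theorem \ref{th:G}). It moves a line that ends on the
boundary across the reflection point of another line.

Second, the operator $\Km$ which exchanges two reflection points is
\emph{composite} (Theorem \ref{th:K}):
\[
U_4\,\Km_{3456}=R_{354}\,P_{35}\,G_{56}\,G_{36}\,R_{354}\,U_4 .
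\]
Here $P$ is the transposition and $U$ is an explicit embedding of a single
Fock space.

Third, for any number of lines, two sequences of the moves $R,G,\Km$ with
the same ends give the same operator (Theorem \ref{th:coh}). Two instances are
\begin{gather}
\Km_{3456}\,G_{26}R_{152}G_{14}R_{123}
=R_{123}G_{14}R_{152}G_{26}\,\Km_{3456},\label{qre}\\
\begin{split}
&\Km_{4152}R_{794}R_{695}\Km_{6173}\Km_{8293}R_{578}R_{468}\\
&\qquad=R_{468}R_{578}\Km_{8293}\Km_{6173}R_{695}R_{794}\Km_{4152}.
\end{split}\label{3dre}
\end{gather}
The former is a quantized reflection equation in which all six spaces are
Fock spaces. The latter is a twisted form of the 3D reflection equation.

Fourth, for $s=1$ a particle-hole automorphism of the $q$-boson turns the
entries of $G$ into the $\hat G^j_i$, up to diagonal factors. The same
automorphism turns the relations defining $\Km$ into relations satisfied by
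$\Jm$. Consequently the $\hat G^j_i$ obey a quantized reflection equation
with the very operator $\Jm$ that occurs in \cite{KP} (Theorem \ref{th:J}).
Layers of the two kinds can therefore be stacked in any order, and the $K$
matrices of \cite{KP} and \cite{KOY} are the extreme members of one family
(Theorem \ref{th:mix}).

Several ideas are borrowed. Deriving a 3D equation from the uniqueness of an
intertwiner is the method of \cite{KV,KO1}. The move underlying $G$ is the
half-braid relation for involution words \cite{HZ,HMP}. For $s=2$ the array
of operators attached to a diagram is modeled on the quantum symmetric
matrices of \cite{N}. The reduction to two dimensions follows \cite{BS,KP}.

The paper is arranged as follows. Section \ref{sec:diag} introduces half
diagrams and a rigidity lemma. Section \ref{sec:G} constructs $G$.
Section \ref{sec:K} constructs $\Km$ and proves (\ref{qre}) and (\ref{3dre}).
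Section \ref{sec:J} makes the connection with $\hat G^j_i$ and $\Jm$.
Section \ref{sec:mp} treats $K$ matrices, and Section \ref{sec:end} is a
summary. Throughout, $q$ is a generic complex number and
\[
p^2=-q,\qquad s\in\{1,2\},\qquad t=q^{s^2},
\]
\[
(z;q)_m=\prod_{k=0}^{m-1}(1-zq^k),\qquad (q)_m=(q;q)_m,\qquad
\binom{l}{m}_{\!q}=\frac{(q)_l}{(q)_m(q)_{l-m}}.
\]
The binomial is $0$ unless $0\le m\le l$.

\section{The 3D $R$ and half diagrams}\label{sec:diag}

\subsection{$q$-bosons and the 3D $R$}
Let $F_\xi=\bigoplus_{m\ge0}\C|m\rangle$ carry the operators
\[
a^+|m\rangle=|m+1\rangle,\qquad a^-|m\rangle=(1-\xi^m)|m-1\rangle,\qquad
\h|m\rangle=m|m\rangle .
\]
Let $\iota$ be the adjoint for the bilinear form
$(|m\rangle,|m'\rangle)=\delta_{mm'}(\xi)_m$. It exchanges $a^\pm$ and fixes
$\h$. We use the bulk space $F=F_{q^2}$ and the boundary space $E=F_t$. On $F$
we write $A^\pm$ for $a^\pm$. We set
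\[
\ok=p\,q^{\h}\ \text{ on }F,\qquad \kappa=q^{s\h}\ \text{ on }E .
\]
Subscripts of operators name tensor factors, and the \emph{vacuum} is
$|0\rangle\otimes\cdots\otimes|0\rangle$. Let $L_i^{(a)}$ be the $N\times N$
identity matrix with the block in rows and columns $i,i+1$ replaced by
\[
\begin{pmatrix}A^-_a&\ok_a\\ \ok_a&A^+_a\end{pmatrix}.
\]
The 3D $R$ acts on $F^{\otimes3}$ by
$R|i,j,k\rangle=\sum R^{abc}_{ijk}|a,b,c\rangle$, where
\begin{equation}\label{Rel}
R^{abc}_{ijk}=\delta^{a+b}_{i+j}\delta^{b+c}_{j+k}
\sum_{\lambda+\mu=b}(-1)^\lambda q^{i(c-j)+(k+1)\lambda+\mu(\mu-k)}
\frac{(q^2)_{c+\mu}}{(q^2)_c}\binom{i}{\mu}_{\!q^2}\binom{j}{\lambda}_{\!q^2}.
\end{equation}
We use the following known properties \cite{KV,KO1}, \cite[Sec.~3.1]{KP}:
\begin{equation}\label{RLLL}
R_{123}\,L_2^{(3)}L_1^{(2)}L_2^{(1)}=L_1^{(1)}L_2^{(2)}L_1^{(3)}\,R_{123},
\qquad R_{123}=R_{321}=R_{123}^{-1}.
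\end{equation}

\subsection{Half diagrams}
A \emph{foot} is a division of the positions $1,\dots,N$ into consecutive
blocks of size one, called \emph{posts} $\post$, and of size two, called
\emph{cups} $\cp$. A \emph{half diagram} $D$ is a foot together with a word
$i_1\cdots i_l$ in the letters $1,\dots,N-1$. One pictures wires rising from
a horizontal boundary. A post is a wire ending on the boundary. A cup is a
reflected wire, with a left and a right leg. The letter $i$ is a crossing of
the wires at positions $i,i+1$.

Attach a copy of $E$ to each cup and a copy of $F$ to each letter, and let
$W_D$ be their tensor product. Put $T=L_{i_1}\cdots L_{i_l}$, each factor
acting on its own copy of $F$. Let $X^0$ be the row vector ($s=1$) or block
diagonal matrix ($s=2$) to which a post contributes the entry $1$ and a cup
contributes
\[
(a^-,\ a^+)\quad(s=1),\qquad
\begin{pmatrix}a^-&qp\kappa\\ p\kappa&a^+\end{pmatrix}\quad(s=2).
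\]
The \emph{array} $X$ of $D$ consists of the operators
\[
X_j=\sum_kX^0_kT_{kj}\quad(s=1),\qquad
X_{ij}=\sum_{k,l}X^0_{kl}T_{ki}T_{lj}\quad(s=2).
\]
They make $W_D$ a module over a free algebra. Submodules and intertwiners
always refer to this structure.

Three facts follow from the definition and (\ref{RLLL}).
\begin{itemize}
\item Exchanging adjacent letters $i,j$ with $|i-j|>1$, each keeping its
space, does not change $X$.
\item The braid move $i,i+1,i\leftrightarrow i+1,i,i+1$, with the spaces
$a,b,c$ put in the reverse order, is intertwined by $R_{abc}$.
\item An intertwiner between two diagrams remains one if the same blocks are
added on either side of both feet, or the same letters are appended to both
words.
\end{itemize}

\subsection{Rigidity}
Define a diagram $D_{m,r}$ with $N=2m+r$ as follows. The diagram $D_{0,r}$ has
$r$ posts and the empty word. To obtain $D_{m,r}$, put a cup to the left of
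$D_{m-1,r}$, shifting its letters by $2$, and append $2,3,\dots,N-1$. Write
$W_{m,r}$ for its module.

\begin{lemma}\label{le:rig}
Every nonzero submodule of $W_{m,r}$ contains the vacuum.
\end{lemma}

\begin{proof}
The case $m=0$ is trivial. Let $m>0$, let $a^\pm,\kappa$ refer to the new cup,
and label the space of the appended letter $j$ by $j$. For
$T=L_2^{(2)}\cdots L_{N-1}^{(N-1)}$ and $2\le j\le N-1$ we have
$T_{2j}=\ok_2\cdots\ok_{j-1}A_j^-$. The algebra generated by $X$ contains
$a^-$ and $\kappa T_{2j}$, because
\[
X_1=a^-,\quad [X_1,X_j]=(1-q)\kappa T_{2j}\quad(s=1),\qquad
X_{11}=a^-,\quad X_{j1}=p\kappa T_{2j}\quad(s=2).
\]
These operators lower the total occupation number. Hence a nonzero submodule
meets their joint kernel, which is the vacuum of the new spaces tensored with
$W_{m-1,r}$.

For $2\le j\le N-1$ we have $T_{j+1,j}=\ok_j$, and every other $T_{kj}$ is zero
or contains the factor $A_j^-$. Let $Y$ be the array of $D_{m-1,r}$. On the
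joint kernel we thus have $X_j=pY_{j-1}$, respectively
$X_{ij}=p^2Y_{i-1,j-1}$, for $2\le i,j\le N-1$. The claim follows by induction.
\end{proof}

\section{The half-braid operator}\label{sec:G}

Put $\varepsilon=q$ for $s=1$ and $\varepsilon=p$ for $s=2$. Define operators
on $E$ by
\begin{equation}\label{Gam}
\Gamma^j_i=\sum_{\substack{m,u,v\ge0\\ m+su=i,\ m+sv=j}}
f_m\,\frac{(a^+)^u}{(t)_u}\,\kappa^m\,\frac{(a^-)^v}{(t)_v},\qquad
f_m=\frac{\varepsilon^mq^{m(m-1)/2}}{(q^2)_m},
\end{equation}
and $H^j_i=(q^2)_i(q^2)_j\Gamma^j_i$. These vanish if an index is negative,
and we also put $f_m=0$ for $m<0$. The operator $\Gamma^j_i$ raises $s\h$ by
$i-j$, and $\iota(\Gamma^j_i)=\Gamma^i_j$. The \emph{half-braid operator}
$G\in\mathrm{End}(F\otimes E)$ is
\begin{equation}\label{Gdef}
G(|i\rangle\otimes\psi)=\sum_{j\ge0}|j\rangle\otimes
(q^2)_i\,p^{s\h-i}\,\Gamma^j_i\,\psi .
\end{equation}
It conserves $\h\otimes1+1\otimes s\h$, so the sum is finite. It fixes the
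vacuum.

\begin{example}
For $s=1$ one has $H^0_1=(1+q)a^+$ and $H^1_1=(1+q)(1+q-(1+q^2)\kappa)$.
For $s=2$ one has $H^0_2=(1-q^2)a^+$ and $H^1_1=p(1-q^2)\kappa$, and $H^j_i=0$
when $i-j$ is odd.
\end{example}

\begin{theorem}\label{th:G}
$G$ is an isomorphism from the module of $(\cp\post\,;2)$ to the module of
$(\post\cp\,;1)$.
\end{theorem}

\begin{proof}
Let $X,X'$ be the two arrays. For $s=1$,
\[
X=(a^-,\ a^+A^-+\ok,\ a^+\ok+A^+),\qquad
X'=(A^-+a^-\ok,\ \ok+a^-A^+,\ a^+).
\]
For $s=2$, both satisfy $X_{ij}=qX_{ji}$ for $i<j$, and the other entries are
\[
\begin{array}{c|c|c}
&X&X'\\ \hline
11&a^-&(A^-)^2+a^-\ok^2\\
21&p\kappa A^-&\ok A^-+a^-A^+\ok\\
31&p\kappa\ok&p\kappa\ok\\
22&a^+(A^-)^2+\ok^2&\ok^2+a^-(A^+)^2\\
32&a^+\ok A^-+A^+\ok&p\kappa A^+\\
33&a^+\ok^2+(A^+)^2&a^+
\end{array}
\]
We must show $GX=X'G$. The entry $31$ is the conservation law. Take matrix
elements in $F$ and move $p^{s\h}$ to the left. The entry $2$ or $22$ becomes
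\begin{equation}\label{g0}
\Gamma^j_{i-s}a^++q^{si}\Gamma^j_i=a^-\Gamma^{j-s}_i+q^{sj}\Gamma^j_i .
\end{equation}
The entries $3$, $33$ and $32$ become, respectively,
\begin{align}
(1-q^{2i})\Gamma^j_i&=a^+\Gamma^j_{i-1}+q^i\Gamma^j_{i-1}a^+&&(s=1),\label{g1}\\
(1-q^{2i})(1-q^{2i-2})\Gamma^j_i&=a^+\Gamma^j_{i-2}-q^{2i-2}\Gamma^j_{i-2}a^+
&&(s=2),\label{g2}\\
(1-q^{2i})\Gamma^j_i&=\Gamma^j_{i-2}a^++pq^{1-i}\kappa\Gamma^{j-1}_{i-1}
&&(s=2).\label{g3}
\end{align}
The entries $1$, $11$ and $21$ are the images of these three under $\iota$,
with $i$ and $j$ exchanged.

Write $\mul{c_m}$ for the sum (\ref{Gam}) with its $m$th term multiplied by
$c_m$. From $(a^-)^va^+=a^+(a^-)^v+(1-t^v)\kappa^s(a^-)^{v-1}$ we obtain
\begin{equation}\label{table}
\begin{gathered}
a^+\Gamma^j_{i-s}=\mul{1-q^{s(i-m)}},\qquad
\Gamma^j_{i-s}a^+=\mul{w_m-q^{si}},\\
\kappa\Gamma^{j-1}_{i-1}=\mul{\varepsilon^{-1}q^{i+1}(q^{-2m}-1)}.
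\end{gathered}
\end{equation}
Here $w_m=q^{sm}+f_{m-s}/f_m$, which equals $q^{-m}$ for $s=1$ and
$1+q^2-q^{2-2m}$ for $s=2$. By (\ref{table}) and its image under $\iota$, both
sides of (\ref{g0}) equal $\mul{w_m}$. On the right sides of
(\ref{g1})--(\ref{g3}) the multipliers are
\begin{gather*}
1-q^{i-m}+q^i(q^{-m}-q^i),\\
1-q^{2i-2m}-q^{2i-2}(1+q^2-q^{2-2m}-q^{2i}),\\
1+q^2-q^{2-2m}-q^{2i}+q^2(q^{-2m}-1).
\end{gather*}
These are the scalars on the left sides, so $G$ is an intertwiner.

The source of $G$ is $W_{1,1}$, so $G$ is injective by Lemma \ref{le:rig}. It
is bijective because the conserved quantity has finite dimensional eigenspaces.
\end{proof}

\section{A composite $K$ and the 3D equations}\label{sec:K}

\subsection{Factorization}
We first realize a cup inside two crossed posts. The array $Z$ of
$(\post\post\,;1)$ has first and last entries $Z^-$ and $Z^+$, where
$Z^\pm=(A^\pm)^s+\ok^s$. For $s=2$ it also has
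$Z_{21}=q^{-1}Z_{12}=\ok A^-+A^+\ok$. The $q$-boson relations give
\begin{align*}
&Z^-Z^+-qZ^+Z^-=1-q&&(s=1),\\
&Z_{21}Z^+=q^2Z^+Z_{21},\quad [Z^-,Z^+]=(1-q^4)p^{-2}Z_{21}^2&&(s=2).
\end{align*}
In the completion $\hat F=\prod_m\C|m\rangle$ take
\[
\eta=\sum_{m\ge0}\frac{c^mq^{m(m-1)/2}}{(q^2)_m}|m\rangle,\qquad
c=-p\ \ (s=1),\quad c=1\ \ (s=2).
\]
It satisfies $A^-\eta=cq^{\h}\eta$. Hence $Z^-\eta=0$, and $Z_{21}\eta=p\eta$
for $s=2$. It follows that
\[
U:E\to\hat F,\qquad U|m\rangle=(Z^+)^m\eta
\]
intertwines the array of a single cup with $Z$. It is injective by
Lemma \ref{le:rig}.

Now consider the two diagrams
\begin{equation}\label{DD}
D=(\cp_6\cp_4\,;\,2_5\,3_3)=D_{2,0},\qquad D'=(\cp_4\cp_6\,;\,2_5\,1_3),
\end{equation}
where subscripts name the spaces. Both live on
$W=F_3\otimes E_4\otimes F_5\otimes E_6$. They are the pictures of the two
sides of the reflection equation.

\begin{theorem}\label{th:K}
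There is a unique operator $\Km$ on $W$ such that
\begin{equation}\label{fac}
U_4\,\Km_{3456}=R_{354}\,P_{35}\,G_{56}\,G_{36}\,R_{354}\,U_4 .
\end{equation}
It is an isomorphism $W_D\to W_{D'}$ and fixes the vacuum. It conserves
\[
N_1=s\h_4+\h_5-\h_3,\qquad N_2=s\h_6+\h_5+\h_3 .
\]
\end{theorem}

\begin{proof}
Let $Q=R_{354}P_{35}G_{56}G_{36}R_{354}$. On each eigenspace of $\h_3+\h_5$,
the operator $R_{354}$ is a finite matrix of weighted shifts of space $4$. So
$Q$ is an invertible operator on $F_3\otimes\hat F_4\otimes F_5\otimes E_6$,
and (\ref{RLLL}) remains valid there. It is an intertwiner along the chain
\begin{align*}
(\cp\post\post\,;3_42_53_3)
&\xrightarrow{R_{354}}(\cp\post\post\,;2_33_52_4)
\xrightarrow{G_{36}}(\post\cp\post\,;3_51_32_4)
\xrightarrow{G_{56}}(\post\post\cp\,;2_51_32_4)\\
&\xrightarrow{P_{35}}(\post\post\cp\,;2_31_52_4)
\xrightarrow{R_{354}}(\post\post\cp\,;1_42_51_3).
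\end{align*}
The map $U_4$ embeds $W_D$ in the first module and $W_{D'}$ in the last. Since
$R|0,0,k\rangle=|0,0,k\rangle$, the operator $Q$ fixes the image of the vacuum
under $U_4$.

Grade $W$ by $(N_1,N_2)$. The graded pieces are finite dimensional. Give the
indices $1,2,3,4$ the degrees $(0,-1),(-1,0),(1,0),(0,1)$. Then each entry of
the arrays $X,X'$ of $D,D'$ is homogeneous, of degree equal to the sum of the
degrees of its indices.

The vacuum generates $W_{D'}$. Indeed $D'$ is the mirror image of $D$, so
$\iota(X'_j)=X_{5-j}$, respectively $\iota(X'_{ij})=X_{5-j,5-i}$. The
submodule of $W_{D'}$ generated by the vacuum is graded. Its orthogonal
complement is a submodule of $W_D$ not containing the vacuum, and vanishes by
Lemma \ref{le:rig}.

It follows that $Q^{-1}U_4W_{D'}\subset U_4W_D$. This defines an injective
intertwiner $W_{D'}\to W_D$ fixing the vacuum. It preserves degrees because
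the vacuum generates, and so it is bijective. Its inverse is $\Km$. Uniqueness
follows from the injectivity of $U$.
\end{proof}

The coefficient of $|0\rangle$ in $U|b\rangle$ is $p^{sb}$. Thus an element
$\Km^{abcd}_{ijkl}$ allowed by the conservation laws is $p^{-sb}$ times the
coefficient of $|a,0,c,d\rangle$ in $QU_4|i,j,k,l\rangle$. This is a finite sum.

\subsection{Coherence}
Call a half diagram \emph{complete} if the following hold. No two wires cross
twice. Posts do not cross each other, nor do the two legs of a cup. At the top
the cups are nested, with all the posts inside the innermost cup. We label the
cups by their depth in this nesting and the posts from left to right.

In a complete diagram each cup crosses each post once. Two cups cross twice.
One crossing, of type $+$, joins a left leg and a right leg. The other, of type
$-$, joins two legs of the same kind. Naming the spaces accordingly, all
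complete diagrams with $m$ cups and $r$ posts live on one vector space.

The \emph{moves} are the exchange of distant letters, the braid move, the
replacements in Theorems \ref{th:G} and \ref{th:K} applied to two adjacent
blocks at the beginning of the word, and their inverses. They preserve
completeness. They are represented by $1,R,G^{\pm1},\Km^{\pm1}$. The four
subscripts of $\Km$ are the $-$ crossing, the inner cup, the $+$ crossing and
the outer cup.

\begin{theorem}\label{th:coh}
Any two complete diagrams with $m$ cups and $r$ posts are connected by moves.
The product of the corresponding operators does not depend on the sequence of
moves.
\end{theorem}

\begin{proof}
For a fixed labeled foot, the admissible words are the reduced words of one
permutation. They are connected by exchanges and braid moves. Take two adjacent
blocks, not both posts. The one or two crossings between them can be performed
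first in a reduced word, and then a move $G^{\pm1}$ or $\Km^{\pm1}$ exchanges
the blocks. Hence every complete diagram is connected to $D_{m,r}$.

A closed sequence of moves based at $D_{m,r}$ gives an automorphism $\phi$ of
$W_{m,r}$. Each move fixes the vacuum and conserves a positive combination of
the number operators involved; for $\Km$ take $N_1+2N_2$. So each move
preserves the coefficient of the vacuum. The image of $\phi-1$ is therefore a
submodule not containing the vacuum. Lemma \ref{le:rig} gives $\phi=1$.
\end{proof}

\begin{corollary}\label{co:eq}
For $s=1,2$ the equations (\ref{qre}) and (\ref{3dre}) hold. In (\ref{qre})
the spaces $4,6$ are copies of $E$, and in (\ref{3dre}) the spaces $1,2,3$ are.
All other spaces are copies of $F$.
\end{corollary}

\begin{proof}
We record a complete diagram by its blocks and then by the names of its
crossings from the bottom up. Exchanges of distant letters are made silently.

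For (\ref{qre}), take an inner cup $4$, an outer cup $6$ and a post $0$. The
post crosses the cups $4,6$ at $1,2$, and $3,5$ are the $-,+$ crossings of the
cups. The two sequences are
\begin{align*}
(640|5321)&\xrightarrow{R_{123}}(640|1523)\xrightarrow{G_{14}}(604|1523)
\xrightarrow{R_{152}}(604|2513)\\
&\xrightarrow{G_{26}}(064|5321)\xrightarrow{\Km}(046|5321),\\
(640|5321)&\xrightarrow{\Km}(460|2513)\xrightarrow{G_{26}}(406|2513)
\xrightarrow{R_{152}}(406|1523)\\
&\xrightarrow{G_{14}}(046|5123)\xrightarrow{R_{123}}(046|5321).
\end{align*}

For (\ref{3dre}), take cups $1,2,3$, numbered from the inside. The $-,+$
crossings of the pairs $12$, $13$, $23$ are $(4,5)$, $(6,7)$, $(8,9)$. Starting
from $(321|597468)=(321|549768)$, the two sequences are
\begin{align*}
(321|597468)&\xrightarrow{R_{468}}(321|957864)\xrightarrow{R_{578}}(321|987654)
\xrightarrow{\Km_{8293}}(231|769854)\\
&\xrightarrow{\Km_{6173}}(213|769584)\xrightarrow{R_{695}}(213|579468)\\
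&\xrightarrow{R_{794}}(213|549768)\xrightarrow{\Km_{4152}}(123|549768),\\
(321|549768)&\xrightarrow{\Km_{4152}}(312|549768)\xrightarrow{R_{794}}(312|759684)
\xrightarrow{R_{695}}(312|769854)\\
&\xrightarrow{\Km_{6173}}(132|987654)\xrightarrow{\Km_{8293}}(123|987564)\\
&\xrightarrow{R_{578}}(123|957864)\xrightarrow{R_{468}}(123|549768).
\end{align*}
Now apply Theorem \ref{th:coh}.
\end{proof}

\begin{remark}
The operators and spaces in (\ref{3dre}) have the same incidence pattern as in
the equation of Isaev and Kulish \cite{IK,KO1}. The two equations differ in
which leg of each $R$ is the middle one. In (\ref{3dre}) the two $R$'s with a
common middle space are adjacent, which is not so in \cite{KO1}. This is why we
call (\ref{3dre}) twisted.
\end{remark}

\section{Another Fock representation}\label{sec:J}

In this section $s=1$, so that $E=F_q$ and $\kappa=q^{\h}$. Fix $q^{1/2}$ and
$\rho$ with $\rho^2=-q^{1/2}$, and put $\ok=\rho\,q^{\h/2}$ on $E$. Then
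$\ok^2=-\xi^{\h+1/2}$ on $F_\xi$, for both $\xi=q$ and $\xi=q^2$.

\subsection{The operators of Kuniba, Okado and Yoneyama}
Let $\mathcal A_\xi\subset\mathrm{End}(F_\xi)$ be generated by $a^\pm$ and the
group of operators $c^{\h}$, $c\in\C^\times$. The operators $(a^+)^uc^{\h}$
($u\ge0$) and $c^{\h}(a^-)^v$ ($v\ge1$) are linearly independent. Hence the
relations
\[
c^{\h}a^\pm=c^{\pm1}a^\pm c^{\h},\qquad a^+a^-=1-\xi^{\h},\qquad
a^-a^+=1-\xi^{\h+1}
\]
are defining relations. They are preserved by the automorphism
\begin{equation}\label{theta}
\theta:\quad c^{\h}\mapsto c^{-\h-1},\qquad a^\pm\mapsto\ok^{-1}a^\mp ,
\end{equation}
which sends $\ok$ to $-\ok^{-1}$.

With $u=\min(i,j)$, the operators in (\ref{koy}) are \cite{KOY}
\[
\hat G^j_i=q^{-i^2/2}(-q;q)_{i+j}\,\kappa^{-i}(a^+)^{j-u}\,
{}_2\phi_1\Bigl({q^{-u},-q^{-u}\atop-q^{-i-j}};q,q\kappa\Bigr)(a^-)^{i-u}.
\]
Let $d$ be a diagonal operator on $E$ with $d\,a^+d^{-1}=\ok^{-1}a^+$.
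Conjugation by $d$ only rescales the basis.

\begin{proposition}\label{pr:koy}
$\theta(H^j_i)=(-q^{-1/2})^i\,d\,\hat G^j_i\,d^{-1}$.
\end{proposition}

\begin{proof}
The map $\theta_0=d^{-1}\theta(\cdot)d$ sends $a^-,a^+,\kappa$ to
$a^+,\,-q^{-1}\kappa^{-1}a^-,\,q^{-1}\kappa^{-1}$. Hence
\[
\theta_0\bigl((a^+)^{i-m}\kappa^m(a^-)^{j-m}\bigr)
=(-1)^{i-m}q^{\frac{m(m-1)-i(i+1)}2}\kappa^{-i}(a^-)^{i-m}(a^+)^{j-m}.
\]
Put $v=\max(i,j)$. We get
$\theta_0(H^j_i)=(-1)^iq^{-i(i+1)/2}\kappa^{-i}(a^+)^{j-u}\,g\,(a^-)^{i-u}$,
where
\[
g=(q^2)_u(q^2)_v\sum_{m=0}^u
\frac{(-1)^mq^{m^2}(q^{1+v-u}\kappa;q)_{u-m}}{(q^2)_m(q)_{u-m}(q)_{v-m}} .
\]
Expand by the $q$-binomial theorem, and use the $q$-Chu--Vandermonde sum
\cite{GR} in the form
\[
\sum_m\frac{(-1)^mq^{m^2}}{(q^2)_m(q)_{a-m}(q)_{b-m}}
=\frac{(-q;q)_{a+b}}{(q^2)_a(q^2)_b}.
\]
The coefficient of $(q\kappa)^e$ in $g$ is then
\[
(-1)^eq^{\frac{e(e-1)}2+(v-u)e}\frac{(q^2)_u(-q;q)_{u+v-e}}{(q)_e(q^2)_{u-e}}
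=(-q;q)_{u+v}\frac{(q^{-2u};q^2)_e}{(q)_e(-q^{-u-v};q)_e},
\]
as required.
\end{proof}

\subsection{Quantized reflection equation with the Kuniba--Okado operator}
Take $N=4$, and put
$\ell=\bigl(\begin{smallmatrix}a^-&\ok\\ \ok&a^+\end{smallmatrix}\bigr)$ and
$\Lambda=\ell\oplus\ell$, with entries acting on $E$. Set
\[
\mathsf T=\Lambda^{(6)}L_2^{(5)}\Lambda^{(4)}L_2^{(3)},\qquad
\mathsf T'=L_2^{(3)}\Lambda^{(4)}L_2^{(5)}\Lambda^{(6)} .
\]
The 3D $K$ of \cite{KO1} is an invertible operator $\Jm$ on $W$. It conserves
$\h_3+\h_4+\h_5$ and $N_0=\h_4+2\h_5+\h_6$, and it satisfies
\begin{equation}\label{JT}
\Jm\,\mathsf T_{ij}=\mathsf T'_{ij}\,\Jm\qquad(1\le i,j\le4).
\end{equation}
These sixteen relations are written out in \cite[Sec.~2.2]{KP}. The $q$ there
is our $q^{1/2}$, and the diagonal operators there differ from our $\ok$ by a
factor $\pm\sqrt{-1}$.

Regard $G_{14}$, $G_{26}$ and $R_{152}$ as matrices in the spaces $1,2$, with
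entries acting on the spaces $4$, $6$ and $5$. All these entries lie in the
algebras $\mathcal A_\xi$. For $G$ this is clear. By (\ref{Rel}), the entry
$(i,k)\to(a,c)$ of $R_{152}$ is a linear combination of the operators
\[
(A^+)^\mu(A^-)^{a-i+\mu}(-q^{k+1-i})^{\h},\qquad \max(0,i-a)\le\mu\le i .
\]
In particular the entry $(0,0)\to(0,0)$ is $p^{2\h}$. With $\sigma=(-1)^{\h}$,
we may therefore define
\begin{equation}\label{bos}
\tilde G_{14}=\sigma_1\theta_4(G_{14}),\qquad R^*_{125}=\theta_5(R_{152}),
\qquad\tilde R_{123}=\sigma_1R_{123}\sigma_2 .
\end{equation}
By Proposition \ref{pr:koy}, the entry $i\to j$ of $\tilde G$ is a nonzero
scalar times $d\,p^{-\h}\hat G^j_id^{-1}$.

\begin{theorem}\label{th:J}
The following equation holds entrywise in the spaces $1,2$, and every entry is
a finite sum:
\begin{equation}\label{qreJ}
\Jm_{3456}\,\tilde G_{26}R^*_{125}\tilde G_{14}\tilde R_{123}
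=\tilde R_{123}\tilde G_{14}R^*_{125}\tilde G_{26}\,\Jm_{3456}.
\end{equation}
\end{theorem}

\begin{proof}
Let $M=G_{26}R_{152}G_{14}R_{123}$ and $M'=R_{123}G_{14}R_{152}G_{26}$. Write
$M^{cd}_{ab}$ for the entry $(a,b)\to(c,d)$. Since $R_{123}$ conserves
$\h_1+\h_2$ and $R_{152}$ conserves $\h_1-\h_2$, only finitely many
intermediate indices contribute to an entry. In particular
$M^{00}_{00}=M'^{\,00}_{\ 00}=p^{N_0}$.

\emph{Step 1.} We express the entries of $M,M'$ through the arrays $X,X'$ of
(\ref{DD}). The first sequence in the proof of Corollary \ref{co:eq} shows
\[
M\,(X_1,X_2,X_3,X_4,1)\,L_4^{(2)}L_3^{(1)}
=(1,X_1,X_2,X_3,X_4)\,L_1^{(2)}L_2^{(1)}\,M .
\]
The second sequence shows the same relation for $M'$ and $X'$. The components
$4,5,2,1$ give
\begin{align*}
p\,M^{cd}_{a+1,0}&=X_3M^{cd}_{a0}-pq^aM^{cd}_{a0}X_3,\\
M^{cd}_{a,b+1}&=X_4M^{cd}_{ab}-pq^bM^{cd}_{ab}X_4,\\
p(1-q^{2c+2})M^{c+1,0}_{ab}&=M^{c0}_{ab}X_2-pq^cX_2M^{c0}_{ab},\\
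(1-q^{2d+2})M^{c,d+1}_{ab}&=M^{cd}_{ab}X_1-pq^dX_1M^{cd}_{ab}.
\end{align*}
So each entry of $M$ is a noncommutative polynomial in $p^{N_0}$ and the
$X_j$. The corresponding entry of $M'$ is the \emph{same} polynomial in
$p^{N_0}$ and the $X'_j$.

\emph{Step 2.} We compare $X,X'$ with $\mathsf T,\mathsf T'$. Put
$w=a_6^+\ok_5+a_4^-A_5^+$ and $w'=a_4^+A_5^-+a_6^-\ok_5$. Then
\begin{align*}
X&=(a_6^-,\ \ a_6^+A_5^-+a_4^-\ok_5,\ \ wA_3^-+a_4^+\ok_3,\ \ w\ok_3+a_4^+A_3^+),\\
X'&=(a_4^-A_3^-+w'\ok_3,\ \ a_4^-\ok_3+w'A_3^+,\ \ a_4^+\ok_5+a_6^-A_5^+,\ \ a_6^+).
\end{align*}
Let $\Theta=\theta_4\theta_5\theta_6$ and
$\delta=\ok_4\ok_5\ok_6=\mathsf T_{14}=\mathsf T'_{14}$. Substitute
(\ref{theta}), and multiply out the first rows and last columns of
$\mathsf T,\mathsf T'$. The result is
\begin{equation}\label{XT}
\begin{split}
\sigma_4\Theta(X)\sigma_4&=\delta^{-1}
(\mathsf T_{24},\ \mathsf T_{34},\ -\mathsf T_{12},\ -\mathsf T_{13}),\\
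\sigma_6\Theta(X')\sigma_6&=\delta^{-1}
(\mathsf T'_{24},\ \mathsf T'_{34},\ -\mathsf T'_{12},\ -\mathsf T'_{13}).
\end{split}
\end{equation}
For instance
$\delta\,\sigma_4\Theta(X_2)\sigma_4=\ok_4A_5^+a_6^-+a_4^+\ok_6=\mathsf T_{34}$.

\emph{Step 3.} The operator $\Jm$ commutes with $\delta$ and with
$\Theta(p^{N_0})=p^{-N_0-4}$. Hence (\ref{JT}), (\ref{XT}) and Step 1 give
\[
\Jm\,\sigma_4\Theta(M)\sigma_4=\sigma_6\Theta(M')\sigma_6\,\Jm .
\]
Conjugation by $\sigma_4$ acts on $\theta_4(G_{14})$ as conjugation by
$\sigma_1$. Likewise $\sigma_6$ may be replaced by $\sigma_2$ on
$\theta_6(G_{26})$. Now conjugate the equation by $\sigma_2$ and use
$\sigma_2R_{123}\sigma_1=\sigma_1R_{123}\sigma_2$. This gives (\ref{qreJ}).
\end{proof}

By (\ref{XT}), the operators $\Km$ and $\sigma_6\Jm\sigma_4$ solve the same
intertwining relations in two different Fock representations of four
$q$-bosons.

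\section{Matrix product construction}\label{sec:mp}

\subsection{Trace reduction}
Let $s=1$ or $2$, and replace the spaces $1,2$ by $n$ copies $1_k,2_k$. Define
formal power series
\begin{gather*}
S(z)=\Tr_3(z^{\h_3}R_{1_12_13}\cdots R_{1_n2_n3}),\qquad
S^*(z)=\Tr_5(z^{\h_5}R_{1_152_1}\cdots R_{1_n52_n}),\\
K(z)=\Tr_4(z^{s\h_4}G_{1_14}\cdots G_{1_n4}).
\end{gather*}
Up to gauge, $S$ and $S^*$ are quantum $R$ matrices for the symmetric tensor
representations and their duals \cite{BS,K}.

The product of $n$ copies of $G_{26}R_{152}G_{14}R_{123}$ can be regrouped into
four strings, one for each of the spaces $6,5,4,3$. This is because factors
with different layers and different auxiliary spaces commute. The same holds
for the reversed product. By (\ref{qre}) the two products are conjugate by
$\Km$. Multiply them by $x^{N_1}y^{N_2}$, which commutes with $\Km$, and take
the trace over $W$. We obtain the reflection equation
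\[
K_2(y)S^*(xy)K_1(x)S(y/x)=S(y/x)K_1(x)S^*(xy)K_2(y),
\]
entrywise as an identity of power series in $x$ and $y/x$.

To describe $K(z)$, let $\alpha,\gamma\in\Z_{\ge0}^n$ both have sum $l$, and put
\[
\mathsf K(z)^\gamma_\alpha=
\Tr\bigl(z^{s\h}H^{\gamma_1}_{\alpha_1}\cdots H^{\gamma_n}_{\alpha_n}\bigr).
\]
Moving the factors $p^{s\h}$ of (\ref{Gdef}) to the left gives
\[
K(z)^\gamma_\alpha=
\frac{p^{-l+\sum_kk(\alpha_k-\gamma_k)}}{\prod_k(q^2)_{\gamma_k}}\,
\mathsf K(p^nz)^\gamma_\alpha .
\]

\begin{theorem}\label{th:tr}
{\rm(i)} Let $s=1$. The $K$ matrix (\ref{koy}), normalized to be $1$ at
$\alpha=\gamma=\omega:=(l,0,\dots,0)$, equals
$\mathsf K(z)/\mathsf K(z)^\omega_\omega$. As conjectured in \cite{KOY},
\[
\lim_{q\to0}K^{\rm KOY}(z)^\gamma_\alpha=z^{-Q_0(\gamma,\alpha)},\qquad
Q_0(\gamma,\alpha)=\min_{1\le k\le n}
\Bigl(\sum_{j<k}\gamma_j+\sum_{j>k}\alpha_j\Bigr).
\]
{\rm(ii)} Let $s=2$ and $\{u\}=q^{-u}-q^u$. For $i\in\Z_n$, let $\beta$ be the
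$i$th unit vector minus the $(i+1)$st. Then $\mathsf K=\mathsf K(z)$ satisfies
\begin{equation}\label{int}
\begin{split}
&-z^{\delta_{i0}}\{\alpha_{i+1}\}\mathsf K^\gamma_{\alpha+\beta}
+z^{-\delta_{i0}}q^{\alpha_i-\alpha_{i+1}}\{\alpha_i\}\mathsf K^\gamma_{\alpha-\beta}\\
&\qquad=z^{-\delta_{i0}}q^{\gamma_{i+1}-\gamma_i}\{\gamma_{i+1}\}
\mathsf K^{\gamma+\beta}_\alpha
-z^{\delta_{i0}}\{\gamma_i\}\mathsf K^{\gamma-\beta}_\alpha .
\end{split}
\end{equation}
\end{theorem}

In the conventions of \cite{KOY}, equation (\ref{int}) is the intertwining
relation for the coideal subalgebra generated by the elements
$-e_i+q^2k_if_i$. The coideal of \cite{KOY} has an additional term
$\frac{q}{1-q}k_i$ in each generator. General existence theorems for such
intertwiners are known \cite{AV,KOW}; part (ii) supplies a matrix product
formula.

\begin{proof}
(i) The product of the $H$'s is a polynomial $Y$ in $\kappa$ of degree at most
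$l$. Traces are evaluated, here and in (\ref{koy}), by
$\Tr(z^{\h}\kappa^e)=1/(1-q^ez)$. This gives
$\Tr(z^{-\h}\theta(Y))=-z\,\Tr(z^{\h}Y)$. The first claim now follows from
Proposition \ref{pr:koy}, since $\varrho(z)$ does not depend on $\alpha,\gamma$.

The series $(z;q)_{l+1}\mathsf K(z)^\gamma_\alpha$ is a polynomial in $z$ of
degree at most $l$, so the limit may be taken coefficientwise. The matrix
elements of $H^j_i$ are regular at $q=0$, where $H^j_i=(a^+)^i(a^-)^j$. At
$q=0$ the operator $Y$ thus fixes $|m\rangle$ if
$m\ge\sum_{j\ge k}\gamma_j-\sum_{j>k}\alpha_j$ for all $k$, and kills it
otherwise. Therefore $\mathsf K(z)^\gamma_\alpha$ tends to
$z^{l-Q_0(\gamma,\alpha)}/(1-z)$. Since $Q_0(\omega,\omega)=0$, the limit follows.

(ii) From (\ref{table}) we have the two recursions
\[
H^j_{i+1}=q^i\{i\}H^j_{i-1}a^++pq\{j\}H^{j-1}_i\kappa
=q^i\{i\}a^+H^j_{i-1}+pq^{i+j}\{j\}\kappa H^{j-1}_i .
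\]
Apply them to the first and second terms, respectively, of
\[
B=-\{\alpha_2\}H^{\gamma_1}_{\alpha_1+1}H^{\gamma_2}_{\alpha_2-1}
+q^{\alpha_1-\alpha_2}\{\alpha_1\}H^{\gamma_1}_{\alpha_1-1}H^{\gamma_2}_{\alpha_2+1}.
\]
The terms containing $a^+$ cancel, and
\[
B=-pq\{\alpha_2\}\{\gamma_1\}H^{\gamma_1-1}_{\alpha_1}\kappa H^{\gamma_2}_{\alpha_2-1}
+pq^{\alpha_1+\gamma_2}\{\alpha_1\}\{\gamma_2\}
H^{\gamma_1}_{\alpha_1-1}\kappa H^{\gamma_2-1}_{\alpha_2}.
\]
This is invariant under $\iota$ combined with
$(\alpha_1,\alpha_2)\leftrightarrow(\gamma_2,\gamma_1)$. Applying that symmetry
to the definition of $B$ gives
\[
B=q^{\gamma_2-\gamma_1}\{\gamma_2\}H^{\gamma_1+1}_{\alpha_1}H^{\gamma_2-1}_{\alpha_2}
-\{\gamma_1\}H^{\gamma_1-1}_{\alpha_1}H^{\gamma_2+1}_{\alpha_2}.
\]
Inserted in the trace at the places $i,i+1$, this proves (\ref{int}) for
$i\ne0$. For $i=0$ use also the cyclicity of the trace and
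$z^{s\h}H^b_a=z^{a-b}H^b_az^{s\h}$.
\end{proof}

\subsection{Mixed layers and boundary vectors}
Let $s=1$. We call the triple (\ref{bos}) a \emph{bosonic layer}; its local
space is $F$. The equation of \cite{KP} provides a \emph{fermionic layer} with
local space $\C^2$, as follows.

Identify $\C^4$ with $\C^2\otimes\C^2$, so that $\Lambda=1\otimes\ell$. Let
$\tau$ exchange the two basis vectors of $\C^2$. Put
\[
\tilde G=\ell\tau,\qquad\tilde R=L_2P,\qquad
R^*=(1\otimes\tau)\tilde R(1\otimes\tau).
\]
We have $PL_2=(\tau\otimes\tau)\tilde R(\tau\otimes\tau)$. So multiplying
(\ref{JT}) on the right by $\tau\otimes\tau$ shows that this triple also
satisfies (\ref{qreJ}), with the same $\Jm$.

For $k=1,2$, the boundary vectors in the completion of $F_\xi$ are
$\chi_k=\sum_m|km\rangle/(\xi^{k^2/2})_m$. For $1\le r\le k\le2$, the operator
$\Jm$ fixes $\chi_r\otimes\chi_k\otimes\chi_r\otimes\chi_k$ and the covector
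paired with it. This was conjectured in \cite{KP} and proved in \cite{KP2}.

Let $\langle\,\cdot\,\rangle$ have one of the following meanings. Either it is
the trace on both $F$ and $E$. Or, for fixed $r\le k$ and $r'\le k'$, it is
$\langle Y\rangle=(\chi_r,Y\chi_{r'})$ on $F$ and
$\langle Y\rangle=(\chi_k,Y\chi_{k'})$ on $E$.

\begin{theorem}\label{th:mix}
Choose each of $n$ layers to be bosonic or fermionic, and put
\begin{gather*}
\tilde S(z)=\langle z^{\h}\tilde R^{[1]}\cdots\tilde R^{[n]}\rangle,\qquad
\tilde S^*(z)=\langle z^{\h}R^{*[1]}\cdots R^{*[n]}\rangle,\\
\tilde K(z)=\langle z^{\h}\tilde G^{[1]}\cdots\tilde G^{[n]}\rangle,
\end{gather*}
where the superscript names the layer. Then, entrywise as power series in $x/y$
and $y$,
\[
\tilde K_2(y)\tilde S^*(xy)\tilde K_1(x)\tilde S(x/y)
=\tilde S(x/y)\tilde K_1(x)\tilde S^*(xy)\tilde K_2(y).
\]
\end{theorem}

\begin{proof}
Every layer satisfies (\ref{qreJ}) with the same $\Jm$, hence so does their
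product. Regroup it into four strings as before. Multiply by
$(x/y)^{\h_3}x^{\h_4}(xy)^{\h_5}y^{\h_6}$, which commutes with $\Jm$. Each
monomial in $x/y$ and $y$ comes from a finite dimensional subspace of $W$.
Now apply $\langle\,\cdot\,\rangle$ in the four spaces. The operator $\Jm$
drops out, by the cyclicity of the trace or by the invariance of the boundary
vectors.
\end{proof}

With fermionic layers only, these are the solutions of \cite{KP} up to gauge.
With bosonic layers only and the trace, one recovers (\ref{koy}). To our
knowledge the remaining cases are new. Up to gauge and a diagonal twist, the
matrix $\tilde S(z)$ for mixed layers and the trace is the $R$ matrix of a
generalized quantum group of type $A$ \cite{KOS}. For bosonic layers and
boundary vectors it is the $R$ matrix of a $q$-oscillator representation of
$U_q(D^{(2)}_{n+1})$, $U_q(A^{(2)}_{2n})$ or $U_q(C^{(1)}_n)$ \cite{KO2}.

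\section{Summary and outlook}\label{sec:end}

The 3D $R$ admits two boundary operators $G$, given by (\ref{Gam}) and
(\ref{Gdef}). Each determines a composite operator $\Km$ by (\ref{fac}), and
the resulting system is coherent for any number of lines. The case $s=1$ gives
the three dimensional origin of the $K$ matrix of \cite{KOY} and joins it to
that of \cite{KP}.

Some natural questions are not treated here. We have proved the factorization
for $\Km$, and we do not claim a literal product formula for $\Jm$ on its own
Fock space. We expect Section \ref{sec:J} to have an analogue for $s=2$, with
the long and short roots of $sp_4$ exchanged. Finally, it remains to
characterize $\tilde S^*(z)$ and $\tilde K(z)$ in the new cases of
Theorem \ref{th:mix} as intertwiners.

\end{document}
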